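\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hdg}{\mathrm{Hdg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
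\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Domination by products of curves for K3 surfaces with cyclotomic multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is an open problem to decide which K3 surfaces are dominated by a product of two curves. We prove that every complex K3 surface of Picard number at least $12$ has this property if its rational transcendental Hodge structure admits a nontrivial automorphism of odd order. In this range of Picard numbers, and for $p=3,5,7,11$, we show that such an automorphism of order $p$ exists exactly when the surface is swept out by images of the curve $y^2=x^p+1$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
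\label{sect:intro}

A complex projective surface $X$ is \emph{dominated by a product of curves} if it receives a dominant rational map from $C_1\times C_2$ for some curves $C_1$ and $C_2$. Ruled surfaces and abelian surfaces have this property, whereas Schoen \cite{Sch96} showed that a very general surface of degree at least $5$ in $\bP^3$ does not. The problem is open for K3 surfaces. A very general K3 surface is expected not to be dominated by a product of curves \cite{CG22}, and it is not known which special ones are. We study this problem through the transcendental lattice $T(X)$, keeping track of one of the two factors:

\begin{defn}
Let $H$ be a smooth projective curve. A surface $X$ is \emph{covered by $H$} if there exist a curve $C$ and a dominant rational map $H\times C\dashrightarrow X$.
\end{defn}

Kummer surfaces and isotrivial elliptic surfaces are dominated by products of curves. So are K3 surfaces with a Shioda--Inose structure, because they are dominated by Kummer surfaces \cite[Theorem~2.5]{Ma13}. This takes care of all K3 surfaces of Picard number $\rho\geq 19$ \cite{Mor84}. Paranjape \cite{Par88} and Ingalls, Logan, and Patashnick \cite{ILP20} found four-dimensional families of examples with $\rho=16$. Garbagnati and Penegini \cite{GP15} proved that most K3 surfaces with a non-symplectic automorphism of odd prime order are birational to quotients of products of curves.

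Each of these constructions starts from a particular projective model, fibration, or automorphism, and thus places a condition on the integral lattice $T(X)$. The hypothesis of our first theorem involves only the rational Hodge structure $T(X)_\bQ$.

\begin{thm}
\label{thm:main_product}
A complex projective K3 surface $X$ is dominated by a product of curves in each of the following cases:
\begin{itemize}
    \item $\rho(X)\geq 12$ and the Hodge structure $T(X)_\bQ$ has a nontrivial automorphism of odd order;
    \item $\rho(X)\geq 16$ and the Hodge structure $T(X)_\bQ$ has an automorphism of finite order greater than $2$.
\end{itemize}
\end{thm}

The automorphism is not required to preserve $T(X)$, let alone to be induced by an automorphism of $X$. In particular, the theorem applies to entire isogeny classes of K3 surfaces. This does not follow from the algebraicity of rational Hodge isometries \cite{Bus19}, since an algebraic correspondence does not supply a rational map.

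Theorem~\ref{thm:main_product} is a consequence of a Torelli-type statement that characterizes the K3 surfaces covered by certain fixed curves. For $n\in\{3,4,5,7,11\}$, let $H_n$ be the smooth projective curve with affine equation
\[
    y^2=x^n+1\quad\text{if $n$ is odd},
    \qquad
    y^2=x^3+x\quad\text{if $n=4$}.
\]
Thus $H_3$ and $H_4$ are the elliptic curves with $j$-invariants $0$ and $1728$.

\begin{thm}
\label{thm:main_covered}
Let $n\in\{3,4,5,7,11\}$ and let $X$ be a complex projective K3 surface. Assume that $\rho(X)\geq 12$ if $n$ is odd, and that $\rho(X)\geq 16$ if $n=4$. Then the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
    \item\label{item:covered} $X$ is covered by $H_n$;
    \item\label{item:hodge} the Hodge structure $T(X)_\bQ$ has an automorphism of order $n$.
\end{enumerate}
The implication \ref{item:covered}$\Rightarrow$\ref{item:hodge} holds for every Picard number.
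\end{thm}

To construct the covering, we dominate $X$ by a more special K3 surface $Y$. The map is a composition of multiplication maps from Tate--Shafarevich twists to their Jacobians. Bogomolov and Tschinkel \cite{BT00} used such maps to produce rational curves, and Ma \cite{Ma13} used chains of them to map K3 surfaces onto Kummer surfaces. They reduce our task to finding a surface $Y$, covered by $H_n$, whose transcendental lattice is a sublattice of $T(X)$. We look for $Y$ in a classical family whose periods fill out a complex ball attached to a Hermitian lattice $\Lambda$. The main step is Proposition~\ref{prop:embedding}, where strong approximation is used to place $T(X)_\bQ$ inside $\Lambda_\bQ$ so that its intersection with $\Lambda$ is contained in $T(X)$.

The resulting coverings are not, in general, explained by the fibrations or the automorphisms of $X$:

\begin{thm}
\label{thm:main_examples}
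For each $s\in\{3,4,5\}$, there is a complex ball of dimension $s-1$ in the period domain of K3 surfaces whose very general point gives a projective K3 surface $X$ such that
\begin{itemize}
    \item $\rho(X)=22-2s$ and $X$ is covered by the elliptic curve $H_3$;
    \item $X$ has no isotrivial genus one fibration;
    \item every automorphism of $X$ acts on $H^{2,0}(X)$ by $\pm1$.
\end{itemize}
\end{thm}

Our results solve only part of the general problem. They do not address the very general K3 surface, and we do not know whether the bounds on $\rho(X)$ in Theorem~\ref{thm:main_covered} can be removed.

\bigskip
\noindent
\textbf{Organization of the paper.}
In \S\ref{sect:sublattices}, we explain how sublattices of $T(X)$ give rational maps onto $X$. The families covered by $H_n$ and their period balls are treated in \S\ref{sect:balls}. Theorems~\ref{thm:main_product} and~\ref{thm:main_covered} are proved in \S\ref{sect:cyclotomic}, and Theorem~\ref{thm:main_examples} in \S\ref{sect:examples}. All varieties are defined over $\bC$, and all K3 surfaces are projective.

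\section{Sublattices of transcendental lattices}
\label{sect:sublattices}

Write $L=U^{\oplus3}\oplus E_8(-1)^{\oplus2}$ for the K3 lattice. We will use the global Torelli theorem and the surjectivity of the period map freely \cite[Chapter~7]{Huy16}. In particular, a period point orthogonal to a class of positive square in $L$ determines a projective K3 surface up to isomorphism. We also need the following consequence of Nikulin's work on lattices.

\begin{thm}[{\cite[Theorems~1.12.4 and~1.14.4]{Nik79}, \cite[Corollary~2.10]{Mor84}}]
\label{thm:nikulin}
Let $T$ be an even lattice of signature $(2,k)$ with $k\leq 8$. Then $T$ embeds primitively into $U^{\oplus2}\oplus E_8(-1)^{\oplus2}$, and any two primitive embeddings of $T$ into $L$ differ by an isometry of $L$.
\end{thm}

It follows that a K3 surface $X$ with $\rho(X)\geq12$ is determined up to isomorphism by the Hodge isometry class of $T(X)$. Moreover, $\NS(X)$ contains a copy of $U$, so $X$ has an elliptic fibration with a section.

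Now let $J\to\bP^1$ be any elliptic K3 surface with a section. Its Tate--Shafarevich group is isomorphic to
\[
    \Br(J)\cong\Hom(T(J),\bQ/\bZ).
\]
Each element $\alpha$ corresponds to a K3 surface $J_\alpha$ with a genus one fibration whose Jacobian is $J$, and every genus one fibration on a K3 surface arises in this way from its Jacobian. There is a Hodge isometry
\begin{equation}
\label{eqn:kernel}
    T(J_\alpha)\cong\ker\bigl(\alpha\colon T(J)\longrightarrow\bQ/\bZ\bigr).
\end{equation}
For these facts, see \cite[\S11.4 and \S11.5]{Huy16}, \cite{Cal00}, and \cite[\S4]{MS23}.

The next proposition is due to Ma \cite[Proposition~3.1]{Ma13} when $\rho(X)\geq13$. We include the short argument because we also need the case $\rho(X)=12$.

\begin{prop}
\label{prop:sublattice}
Let $X$ and $Y$ be K3 surfaces with $\rho(X)\geq12$. Suppose that $T(Y)$ is Hodge isometric to a sublattice of finite index in $T(X)$. Then there is a dominant rational map $Y\dashrightarrow X$.
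\end{prop}

\begin{proof}
We argue by induction on the index. If it equals $1$, then $Y\cong X$. Otherwise, choose a lattice $T'$ of prime index in $T(X)$ that contains $T(Y)$, and a homomorphism $\alpha\colon T(X)\to\bQ/\bZ$ with kernel $T'$. Fix an elliptic fibration on $X$ with a section, and form the twist $X_\alpha$.

If $D$ is a divisor of degree $d>0$ on the generic fiber of $X_\alpha$, then $P\mapsto d[P]-D$ is a finite morphism from this curve onto its Jacobian. Hence $X_\alpha$ dominates $X$. By \eqref{eqn:kernel}, we have $T(X_\alpha)\cong T'$, so $Y$ dominates $X_\alpha$ by the induction hypothesis.
\end{proof}

\section{Coverings of K3 surfaces with periods in a complex ball}
\label{sect:balls}

In this section, we attach to each $n\in\{3,4,5,7,11\}$ a complex ball in the period domain, and prove that every K3 surface with period in this ball is covered by $H_n$. Explicit equations give the statement on an open subset, and a deformation argument extends it to the whole ball.

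From now on, let $\zeta=e^{2\pi i/n}$, let $K=\bQ(\zeta)\subset\bC$, and let $\Phi_n$ be the $n$-th cyclotomic polynomial. The integers $d$, $m$, and $r=\lfloor m/2\rfloor$ are defined by the following table:
\begin{equation}
\label{eqn:table}
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|ccccc}
    n & 3 & 4 & 5 & 7 & 11\\
    \hline
    {[K:\bQ]} & 2 & 2 & 4 & 6 & 10\\
    d & 12 & 8 & 6 & 3 & 3\\
    m & 10 & 6 & 5 & 2 & 2\\
    r & 5 & 3 & 2 & 1 & 1
\end{array}
\end{equation}

\subsection{Five families and their periods}
\label{subsect:families}

The families below are well known from the study of non-symplectic automorphisms; compare \cite{AST11,GP15}. We consider squarefree polynomials $f(t)$ of degree $d$ of the following shapes:
\begin{itemize}
    \item for $n=3,4$, the polynomial $f$ is monic and vanishes at $0$, $1$, and $-1$;
    \item for $n=5$, the polynomial $f$ is monic and vanishes at $0$ and $1$;
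    \item for $n=7,11$, we take $f=t^3+t+b$ with $b\in\bC$.
\end{itemize}
In each case, these polynomials form a smooth irreducible variety $B$ of dimension $m-1$. For $f\in B$, let $S_f$ be the smooth minimal model of the surface
\[
    y^2=x^n+f(t)\quad\text{if $n$ is odd},
    \qquad
    y^2=x^3+f(t)x\quad\text{if $n=4$}.
\]
Let $\sigma$ be the transformation $(x,y,t)\mapsto(\zeta x,y,t)$ if $n$ is odd, and $(x,y,t)\mapsto(-x,iy,t)$ if $n=4$. It has order $n$ and multiplies the form $dx\wedge dt/y$ by $\zeta$.

\begin{lemma}
\label{lemma:families}
For every $f\in B$, the surface $S_f$ is a K3 surface covered by $H_n$. A given K3 surface is isomorphic to $S_f$ for at most countably many $f\in B$.
\end{lemma}

\begin{proof}
If $n$ is odd, let $C$ be the curve $u^{2n}=f(t)$. Then
\[
    H_n\times C\dashrightarrow S_f,
    \qquad
    \bigl((x,y),(u,t)\bigr)\longmapsto(u^2x,\,u^ny,\,t)
\]
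is dominant. If $n=4$, use the curve $u^4=f(t)$ and the map $(u^2x,u^3y,t)$ instead.

We verify the other assertions case by case. Since its Picard group is countable, a K3 surface has at most countably many elliptic fibrations and at most countably many presentations as a double plane, up to automorphisms of the target.

Case~$n=3,4$: the equation is a minimal Weierstrass equation over the $t$-line. Its singular fibers lie over the roots of $f$. There are twelve of type $\mathrm{II}$ when $n=3$, and eight of type $\mathrm{III}$ when $n=4$, so $S_f$ is a K3 surface. The fibration determines the set of roots of $f$ up to $\PGL_2(\bC)$, which leaves finitely many possibilities for $f\in B$.

Case~$n=7,11$: we read $y^2=t^3+t+(b+x^n)$ as a Weierstrass equation over the $x$-line. It has $2n$ fibers of type $\mathrm{I}_1$, lying over the roots of
\[
    x^{2n}+2bx^n+b^2+\tfrac{4}{27}.
\]
The fiber over $\infty$ has type $\mathrm{II}^*$ when $n=7$ and type $\mathrm{II}$ when $n=11$. So $S_f$ is a K3 surface. The point $\infty$ is singled out by its fiber type, and the roots above have sum zero. The fibration therefore determines the set of roots up to scaling. Hence it determines $b^2/(b^2+\frac{4}{27})$, and thus $b$ up to sign.

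Case~$n=5$: the surface is the double plane branched along the sextic $x^5z+z^6f(t/z)=0$. This curve is smooth because $f$ is squarefree of degree $6$, so $S_f$ is a K3 surface. The sextic is preserved by $x\mapsto\zeta x$. The fixed locus of this transformation in $\bP^2$ consists of the line $x=0$ and the point $t=z=0$, where the sextic has tangent line $z=0$. Intersecting the line $x=0$ with the sextic and with this tangent line recovers the roots of $f$ up to an affine transformation. As a smooth sextic has finitely many automorphisms, each double plane comes from only finitely many $f\in B$.
\end{proof}

In every case, $dx\wedge dt/y$ spans $H^{2,0}(S_f)$, and $\sigma$ is an automorphism of $S_f$. Over a Zariski open subset of $B$, the pairs $(S_f,\sigma)$ form a smooth projective family. Choose a small polydisc $B^\circ$ in this subset and a marking of the family over $B^\circ$. Then $\sigma^*$ becomes a fixed isometry of $L$. We define
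\[
    \Lambda=\ker\bigl(\Phi_n(\sigma^*)\colon L\longrightarrow L\bigr),
    \qquad
    V=\Lambda\otimes\bQ,
\]
and view $V$ as a $K$-vector space on which $\zeta$ acts by $\sigma^*$.

The sublattice $\Lambda\subset L$ is primitive and nondegenerate. The space $\Lambda\otimes\bR$ contains the positive plane spanned by the real and imaginary parts of the $2$-form of $S_f$, while $\Lambda^\perp$ contains a $\sigma$-invariant ample class. Hence $\Lambda$ has signature $(2,\rk\Lambda-2)$. Let $V_\zeta\subset V\otimes_\bQ\bC$ be the $\zeta$-eigenspace of $\sigma^*$, which is totally isotropic because $\zeta^2\neq1$. Then
\[
    \bB=\{[\omega]\in\bP(V_\zeta) : (\omega,\overline{\omega})>0\}
\]
is a complex ball of dimension $\dim_KV-1$ in the period domain, and it contains the period of $S_f$ for every $f\in B^\circ$.

\begin{lemma}
\label{lemma:openPeriods}
We have $\dim_KV=m$, and the periods of the surfaces $S_f$ with $f\in B^\circ$ contain a nonempty open subset of $\bB$.
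\end{lemma}

\begin{proof}
We first show that $\dim_KV\leq m$. For $n=3,5,11$, this follows from $\rk\Lambda\leq21$. For $n=4,7$, the automorphism $\sigma$ preserves the zero section and every component of every reducible fiber. The reducible fibers are eight of type $\mathrm{III}$ in the first case, and one of type $\mathrm{II}^*$ in the second. These curves span a lattice of rank $10$ orthogonal to $\Lambda$. Hence $\rk\Lambda\leq12$, which gives the bound.

By Lemma~\ref{lemma:families} and the Torelli theorem, the period map $B^\circ\to\bB$ has countable fibers. Its differential therefore has rank $m-1$ at some point. Since $\dim\bB\leq m-1$, we conclude that $\dim\bB=m-1$ and that the period map is a local isomorphism at that point.
\end{proof}

\subsection{Coverings in analytic families}
\label{subsect:propagation}

The period points constructed in \S\ref{sect:cyclotomic} are special, so it is not enough to treat a general point of $\bB$. The following lemma, which is a Hilbert scheme argument of a standard kind, lets us reach all of them.

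\begin{lemma}
\label{lemma:propagation}
Let $H$ be a smooth projective curve. Let $D$ be a connected complex submanifold of the period domain that is orthogonal to a class $\lambda\in L$ with $\lambda^2>0$. For $u\in D$, let $Y_u$ be the K3 surface with period $u$. If $Y_u$ is covered by $H$ for all $u$ in a nonempty open subset of $D$, then it is covered by $H$ for all $u\in D$.
\end{lemma}

\begin{proof}
Let $D_H\subset D$ be the set of $u$ such that $Y_u$ is covered by $H$. We will prove the following claim:
\begin{quote}\itshape
Every $u_0\in D$ has a connected open neighborhood $\Omega$ such that $D_H\cap\Omega$ is a countable union of closed analytic subsets of $\Omega$.
\end{quote}
This implies the lemma. Indeed, suppose that $u_0$ lies in the closure of the interior of $D_H$. By Baire's theorem, one of these analytic subsets has an interior point, so it equals $\Omega$. The interior of $D_H$ is therefore nonempty, open, and closed in $D$.

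To prove the claim, choose a marking of $Y_{u_0}$ with period $u_0$. Composing it with $-1$ and with reflections in algebraic $(-2)$-classes does not change the period, so we may assume that $\lambda$ is nef and big on $Y_{u_0}$. The local Torelli theorem gives a marked family $\cY\to\Omega$ with fibers $Y_u$ over a polydisc $\Omega\subset D$ around $u_0$. By the exponential sequence, it carries a line bundle $\cL$ of class $3\lambda$.

The third power of a nef and big line bundle on a K3 surface has no higher cohomology, is globally generated, and defines a morphism that is birational onto its image \cite{SD74}, \cite[Chapter~2]{Huy16}. After shrinking $\Omega$, the complete linear systems $|\cL_u|$ are thus base point free and define a proper morphism $\cY\to\Omega\times\bP^N$. In particular, $\lambda$ is nef and big on every fiber, so $Y_u$ maps birationally onto its image $Y'_u\subset\bP^N$. The image $\cY'\subset\Omega\times\bP^N$ of $\cY$ is a closed analytic subset by Remmert's theorem.

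For $e\geq1$, let $G_e$ be the closure, in the Hilbert scheme of $H\times\bP^N$, of the set of graphs of morphisms $H\to\bP^N$ of degree $e$. It is projective. For $Z\in G_e$, write $\overline{Z}\subset\bP^N$ for the image of the support of $Z$. The subscheme $Z$ is a limit of graphs along a smooth pointed curve $(\Delta,0)$. Resolving the corresponding rational map $H\times\Delta\dashrightarrow\bP^N$ by point blowups shows that $\overline{Z}$ is the image of a connected curve made up of $H$ and rational curves. As $e\geq1$, the set $\overline{Z}$ is therefore a curve, each of whose components is rational or is the image of a nonconstant morphism from $H$.

The universal subscheme is flat and proper over $G_e$, so the pairs $(u,Z)$ for which $Z$ is a closed subspace of $H\times\cY'_u$ form a closed analytic subset $I_e\subset\Omega\times G_e$. By Remmert's theorem and the semicontinuity of fiber dimension, the sets
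\[
    \Sigma_e=\bigcup_{(u,Z)\in I_e}\{u\}\times\overline{Z}\;\subset\;\Omega\times\bP^N
    \qquad\text{and}\qquad
    \Omega_e=\{u\in\Omega : \dim(\Sigma_e)_u=2\}
\]
are closed and analytic. It remains to check that $D_H\cap\Omega=\bigcup_e\Omega_e$.

A dominant rational map $H\times C\dashrightarrow Y_u$ gives, for general $c\in C$, morphisms $H\times\{c\}\to Y'_u$ of some fixed degree $e\geq1$, whose images sweep out a dense subset of $Y_u'$. Hence $u\in\Omega_e$.

Conversely, if $u\in\Omega_e$, then $Y'_u$ is a union of curves $\overline{Z}$. Since $Y'_u$ is not uniruled, it contains at most countably many rational curves. So it contains uncountably many images of nonconstant morphisms from $H$, and the same is true of the birational surface $Y_u$. The scheme $\Hom(H,Y_u)$ has countably many irreducible components. One of them therefore contains two nonconstant morphisms with distinct images, and we can join these two points by an irreducible curve $C$. The evaluation map $H\times C\to Y_u$ is then dominant, so $u\in D_H$.
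\end{proof}

\begin{cor}
\label{cor:ball}
Every K3 surface whose period lies in $\bB$ is covered by $H_n$.
\end{cor}

\begin{proof}
The ball $\bB$ is connected and orthogonal to a class of positive square in $\Lambda^\perp$. By Lemmas~\ref{lemma:families} and~\ref{lemma:openPeriods}, it satisfies the hypothesis of Lemma~\ref{lemma:propagation} with $H=H_n$.
\end{proof}

\section{Coverings of K3 surfaces with cyclotomic multiplication}
\label{sect:cyclotomic}

In this section, we relate an arbitrary K3 surface satisfying condition \ref{item:hodge} of Theorem~\ref{thm:main_covered} to a point of $\bB$. We keep the notation of \S\ref{sect:balls} and set $F=K\cap\bR$. For a prime $\ell$, a subscript $\ell$ denotes the tensor product with $\bZ_\ell$ over $\bZ$.

\subsection{Hermitian spaces over cyclotomic fields}
\label{subsect:hermitian}

Let $W$ be a finite-dimensional $K$-vector space with a nondegenerate symmetric $\bQ$-bilinear form $(\,,\,)$ for which multiplication by $\zeta$ is an isometry. There is a unique Hermitian form $h\colon W\times W\to K$, linear in the first variable, such that
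\[
    (w,w')=\Tr_{K/\bQ}h(w,w').
\]
We say that $W$ is \emph{of K3 type} if $h$ has signature $(1,\dim_KW-1)$ at the real place given by the inclusion $F\subset\bR$, and is negative definite at the other real places of $F$. This holds whenever $(\,,\,)$ has exactly two positive squares and the $\zeta$-eigenspace in $W\otimes_\bQ\bC$ contains a vector $\omega$ with $(\omega,\overline{\omega})>0$. In particular, $V$ is of K3 type.

We use the classification of nondegenerate Hermitian spaces \cite[Chapter~10]{Sch85}:
\begin{itemize}
    \item At a finite place $v$ of $F$, Hermitian spaces over $K_v=K\otimes_FF_v$ are classified by their rank and their determinant in $F_v^\times/N(K_v^\times)$. This group is trivial if $v$ splits in $K$.
    \item Hermitian spaces over $K$ are classified by their dimension, their determinant in $F^\times/N(K^\times)$, and their signatures at the real places of $F$. This is Landherr's theorem.
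\end{itemize}

\begin{lemma}
\label{lemma:hyperbolic}
For every prime $\ell$, there exist $e_1,\dots,e_r,f_1,\dots,f_r\in V_\ell$ such that
\[
    h(e_i,e_j)=h(f_i,f_j)=0
    \quad\text{and}\quad
    h(e_i,f_j)=\delta_{ij}.
\]
\end{lemma}

\begin{proof}
We have to show that $V\otimes_FF_v$ contains an orthogonal sum of $r$ hyperbolic planes for every finite place $v$ of $F$. If $m=2r+1$, this follows from the local classification, because adding a line to $r$ hyperbolic planes can produce any determinant. So assume that $m=2r$, that is, $n\neq5$. We need to prove that
\[
    \delta=(-1)^r\det V\in F^\times
\]
is a norm from $K_v$ for every finite place $v$.

Let $p$ be the prime dividing $n$, and suppose first that $v$ lies over a prime $\ell\neq p$. The polynomials $\Phi_n(x)$ and $(x^n-1)/\Phi_n(x)$ generate the unit ideal of $\bZ_\ell[x]$. Hence $\Lambda_\ell$ is an orthogonal direct summand of $L_\ell$, and so it is unimodular. As $K$ is unramified at $\ell$, the $\bZ[\zeta]_\ell$-lattice $\Lambda_\ell$ is also self-dual for $h$. Thus $\delta$ is a unit at $v$ up to a norm, and units are norms in unramified extensions.

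Next, consider the real places, and note from \eqref{eqn:table} that $r$ is odd. At the place $F\subset\bR$, the sign of $\delta$ is $(-1)^r(-1)^{m-1}=1$. At each of the other real places, it is $(-1)^r(-1)^m=-1$. The number of these other places is $0$, $0$, $2$, $4$ for $n=3$, $4$, $7$, $11$, respectively, so $\delta$ fails to be a norm at an even number of real places. There is exactly one place of $F$ over $p$, and Hilbert reciprocity shows that $\delta$ is a norm there as well.
\end{proof}

\subsection{Embeddings via strong approximation}
\label{subsect:embedding}

The lattice $T$ in the next statement is arbitrary. In particular, it need not be stable under $\bZ[\zeta]$.

\begin{prop}
\label{prop:embedding}
Let $W$ be a Hermitian space of K3 type with $\dim_KW\leq r$, and let $T\subset W$ be a $\bZ$-lattice of full rank. Then there exists a $K$-linear isometric embedding $\iota\colon W\to V$ such that
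\[
    \iota^{-1}(\Lambda)\subset T.
\]
\end{prop}

\begin{proof}
Let $s=\dim_KW$, so that $s<m$. We start by finding some embedding of $W$. Because $V$ and $W$ are both of K3 type, the element $c=\det V/\det W$ has sign $(-1)^{m-s}$ at every real place of $F$. The diagonal Hermitian space
\[
    W'=\langle-1,\dots,-1,(-1)^{m-s-1}c\rangle
\]
of dimension $m-s$ is therefore negative definite at every real place, and it has determinant $c$. By Landherr's theorem, we may identify $V$ with $W\oplus W'$. Both $W\cap\Lambda$ and $T$ are lattices of full rank in $W$, so there is a finite set $P$ of primes such that
\begin{equation}
\label{eqn:goodPrimes}
    W_\ell\cap\Lambda_\ell=T_\ell
    \quad\text{for all }\ell\notin P.
\end{equation}

Next, we correct the embedding at each $\ell\in P$. Let $w_1,\dots,w_s$ be a basis of $W$ over $K$, put $a_{ij}=h(w_i,w_j)$, and take $e_i,f_i\in V_\ell$ as in Lemma~\ref{lemma:hyperbolic}. For an integer $k\geq0$, define a $K_\ell$-linear map $\iota_k\colon W_\ell\to V_\ell$ by
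\[
    \iota_k(w_i)=\ell^{-k}e_i+\frac{\ell^k}{2}\sum_{j=1}^sa_{ij}f_j.
\]
This makes sense because $s\leq r$, and it is an isometric embedding because
\[
    h\bigl(\iota_k(w_i),\iota_k(w_j)\bigr)
    =\tfrac12\overline{a_{ji}}+\tfrac12a_{ij}
    =a_{ij}.
\]
Suppose that $w=\sum_ic_iw_i\in W_\ell$ satisfies $\iota_k(w)\in\Lambda_\ell$. Pairing with $f_i$ gives
\[
    c_i=\ell^k\,h(\iota_k(w),f_i)\;\in\;\ell^k\,h(\Lambda_\ell,f_i).
\]
The sets $h(\Lambda_\ell,f_i)\subset K_\ell$ are compact and independent of $k$, while $T_\ell$ is an open neighborhood of $0$ in $W_\ell$. Hence $\iota_k^{-1}(\Lambda_\ell)\subset T_\ell$ once $k$ is large enough. Fix such a $k$.

The orthogonal complement of $\iota_k(W_\ell)$ in $V_\ell$ has the same rank and determinant as $W'_\ell$ at each place over $\ell$. So $\iota_k$ extends to a $K_\ell$-linear isometry $\gamma_\ell$ of $V_\ell$. Its determinant has norm one. Precompose $\gamma_\ell$ with the isometry that multiplies one vector of the diagonal basis of $W'$ by $\det(\gamma_\ell)^{-1}$ and fixes the orthogonal complement of that vector. This does not change the restriction to $W_\ell$, so we obtain
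\begin{equation}
\label{eqn:localGamma}
    \gamma_\ell\in\SU(V_\ell)
    \quad\text{with}\quad
    W_\ell\cap\gamma_\ell^{-1}(\Lambda_\ell)\subset T_\ell.
\end{equation}
For $\ell\notin P$, we put $\gamma_\ell=1$. Then \eqref{eqn:localGamma} holds for every prime by \eqref{eqn:goodPrimes}.

Finally, we pass from the $\gamma_\ell$ to a global isometry. The algebraic group $\SU(V)$ over $F$ is simply connected and absolutely almost simple, since $m\geq2$. At the place $F\subset\bR$, its group of real points is the noncompact group $\SU(1,m-1)$. By the strong approximation theorem \cite[Theorem~7.12]{PR94}, its $F$-points are dense in its finite adelic points. Let $\Gamma_\ell\subset\SU(V_\ell)$ be the stabilizer of $\Lambda_\ell$. Then $\prod_\ell\Gamma_\ell\gamma_\ell$ is a nonempty open set of finite adelic points, so it contains an $F$-point $\gamma$. For every $\ell$, we have
\[
    W_\ell\cap\gamma^{-1}(\Lambda_\ell)
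    =W_\ell\cap\gamma_\ell^{-1}(\Lambda_\ell)
    \subset T_\ell.
\]
Hence $W\cap\gamma^{-1}(\Lambda)\subset T$, and $\iota=\gamma|_W$ has the required property.
\end{proof}

\subsection{Proof of the main theorems}
\label{subsect:proofs}

Let $X$ be a K3 surface and let $\omega_X$ span $H^{2,0}(X)$. The Hodge structure $T(X)_\bQ$ is simple, and it is the smallest rational subspace of $H^2(X,\bQ)$ whose complexification contains $\omega_X$. The action on $\omega_X$ defines an embedding
\[
    \varepsilon\colon E=\End_\Hdg(T(X)_\bQ)\hookrightarrow\bC,
\]
so $E$ is a number field. Under $\varepsilon$, taking adjoints with respect to the intersection form corresponds to complex conjugation. See \cite{Zar83} or \cite[\S3.3]{Huy16}. In particular, condition \ref{item:hodge} of Theorem~\ref{thm:main_covered} says exactly that $\zeta\in\varepsilon(E)$.

\begin{proof}[Proof of Theorem~\ref{thm:main_covered}, \ref{item:hodge}$\Rightarrow$\ref{item:covered}]
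Let $g\in E$ be the element with $\varepsilon(g)=\zeta$. Then $\Phi_n(g)=0$, and $g$ is an isometry because $\zeta\overline{\zeta}=1$. Letting $\zeta$ act by $g$ turns $W=T(X)_\bQ$ into a Hermitian space of K3 type. The hypothesis on $\rho(X)$ and the table \eqref{eqn:table} show that the integer
\[
    \dim_KW=\frac{22-\rho(X)}{[K:\bQ]}
\]
is at most $r$. Apply Proposition~\ref{prop:embedding} to $T=T(X)$ to obtain $\iota\colon W\to V$.

Since $\iota$ is $K$-linear and isometric, the vector $\iota(\omega_X)$ lies in $V_\zeta$ and defines a point of $\bB$. Let $Y$ be the K3 surface with this period. It is covered by $H_n$ by Corollary~\ref{cor:ball}. The smallest rational subspace of $L\otimes\bQ$ whose complexification contains $\iota(\omega_X)$ is $\iota(W)$. As $\Lambda$ is primitive in $L$, it follows that
\[
    T(Y)=\iota(W)\cap L=\iota(W)\cap\Lambda.
\]
Thus $T(Y)$ is Hodge isometric to $\iota^{-1}(\Lambda)$, which is a sublattice of finite index in $T(X)$. By Proposition~\ref{prop:sublattice}, the surface $Y$ dominates $X$. Hence $X$ is covered by $H_n$.
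\end{proof}

The converse comes from comparing $E$ with the CM type of $H_n$. A condition of the same kind appears in van Geemen's theory of half twists \cite{vG01}.

\begin{proof}[Proof of Theorem~\ref{thm:main_covered}, \ref{item:covered}$\Rightarrow$\ref{item:hodge}]
We make no assumption on $\rho(X)$ here. Take a dominant rational map $H_n\times C\dashrightarrow X$ with $C$ smooth and projective, and resolve it by blowing up points. The second rational cohomology of the blowup is the direct sum of
\[
    M=H^1(H_n,\bQ)\otimes H^1(C,\bQ)
\]
and a space of algebraic classes. Since $\omega_X$ has nonzero pullback, the space
\[
    N=\Hom_\Hdg(T(X)_\bQ,M)
\]
is nonzero. It is a vector space over $E$ by precomposition.

Let $\tau$ be the automorphism of $H_n$ given by $(x,y)\mapsto(\zeta x,y)$ if $n$ is odd, and by $(x,y)\mapsto(-x,iy)$ if $n=4$. The forms $x^{j-1}dx/y$ with $j$ in the set
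\[
    \Psi=\{j\in\bZ : 1\leq j<n/2\}
\]
are a basis of $H^{1,0}(H_n)$, and $\tau^*$ multiplies the $j$-th one by $\zeta^j$. The automorphism $\tau$ acts on $M$ through the first factor, and thus acts $E$-linearly on $N$.

Because $T(X)_\bQ$ is simple with endomorphism field $E$, the evaluation map $N\otimes_ET(X)_\bQ\to M$ is injective. On $(2,0)$-parts, it gives a $\tau$-equivariant injection
\[
    N\otimes_{E,\varepsilon}\bC\hookrightarrow H^{1,0}(H_n)\otimes H^{1,0}(C).
\]
The characteristic polynomial of $\tau$ on the left-hand side has coefficients in $\varepsilon(E)$, and its roots have the form $\zeta^j$ with $j\in\Psi$. Consequently, $\Psi$ contains a coset of the subgroup
\[
    G=\Gal\bigl(\varepsilon(E)(\zeta)/\varepsilon(E)\bigr)\subset(\bZ/n\bZ)^\times.
\]
The set $\Psi$ does not contain two opposite residues, so $-1\notin G$. The only nontrivial subgroups with this property occur for $n=7$, with cosets $\{1,2,4\}$ and $\{3,5,6\}$, and for $n=11$, with cosets $\{1,3,4,5,9\}$ and $\{2,6,7,8,10\}$. None of these cosets lies in $\Psi$. Hence $G$ is trivial, which means that $\zeta\in\varepsilon(E)$.
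\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main_product}]
Suppose that the order of the given automorphism is divisible by an odd prime $p$. Then $E$ contains a primitive $p$-th root of unity, so $p-1\leq\rk T(X)\leq10$. Thus $p\in\{3,5,7,11\}$, and $X$ is covered by $H_p$ by Theorem~\ref{thm:main_covered}. In the remaining case, we have $\rho(X)\geq16$ and the order is a power of $2$ greater than $2$. A power of the automorphism then has order $4$, so $X$ is covered by $H_4$.
\end{proof}

\begin{cor}
\label{cor:isogeny}
Let $X$ and $n$ be as in Theorem~\ref{thm:main_covered}, and let $X'$ be a K3 surface such that $T(X')_\bQ\cong T(X)_\bQ$ as Hodge structures. Then $X$ is covered by $H_n$ if and only if $X'$ is. Both are covered by $H_n$ if $X'$ has an automorphism that acts on $H^{2,0}(X')$ with order $n$.
\end{cor}

\begin{proof}
The Picard number and condition \ref{item:hodge} depend only on the rational Hodge structure, and an automorphism as in the statement guarantees \ref{item:hodge}.
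\end{proof}

\section{Coverings without isotrivial fibrations}
\label{sect:examples}

In this section, we take $n=3$ and prove Theorem~\ref{thm:main_examples}. We first show that isotrivial fibrations and automorphisms, unlike coverings, are sensitive to the integral structure of $T(X)$.

\begin{lemma}
\label{lemma:noIsotrivial}
Let $X$ be a K3 surface with $\rho(X)\leq16$ and $\varepsilon(E)=\bQ(\zeta)$. Let $g\in E$ be the element with $\varepsilon(g)=\zeta$, and write $T=T(X)$. Suppose that the group $(T+gT)/T$ is not cyclic. Then $X$ has no isotrivial genus one fibration, and every automorphism of $X$ acts on $H^{2,0}(X)$ by $\pm1$.
\end{lemma}

\begin{proof}
An automorphism of $X$ acts on $T$ by a unit in the ring of integers of $E$, that is, by one of $\pm1$, $\pm g$, $\pm g^{-1}$. Since $gT\neq T$, only $\pm1$ can occur.

Suppose that $X$ has an isotrivial genus one fibration, with Jacobian $J$ and constant invariant $j$. By \eqref{eqn:kernel}, we may regard $T$ as a Hodge sublattice of $T(J)$ with finite cyclic quotient.

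If $j=0$, then $J$ has an equation $y^2=x^3+f(t)$. The automorphism $x\mapsto\zeta x$ multiplies the $2$-form by $\zeta$, so it acts on $T(J)$ as $g$. Hence $(T+gT)/T$ is a subgroup of the cyclic group $T(J)/T$, contrary to our hypothesis.

If $j=1728$, then $J$ has an automorphism that multiplies the $2$-form by $i$. This is impossible as $i\notin\varepsilon(E)$.

For any other $j$, the generic fiber of $J$ is a quadratic twist of a constant elliptic curve. All singular fibers then have type $\mathrm{I}_0^*$, and there are four of them since $J$ has Euler number $24$. This gives $\rho(X)=\rho(J)\geq18$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main_examples}]
Let $W=\langle1,-1,\dots,-1\rangle$ be the diagonal Hermitian space over $K$ with basis $w_1,\dots,w_s$, equipped with its trace form. The lattice
\[
    T=\bigoplus_{i=1}^s\bigl(\bZ w_i\oplus2\bZ\zeta w_i\bigr)\subset W
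\]
is even of signature $(2,2s-2)$ and satisfies
\[
    (T+\zeta T)/T\cong(\bZ/2\bZ)^s.
\]
Embed $T$ primitively into $L$ using Theorem~\ref{thm:nikulin}. Let $W_\zeta\subset W\otimes_\bQ\bC$ be the $\zeta$-eigenspace. The lines $[\omega]\in\bP(W_\zeta)$ with $(\omega,\overline{\omega})>0$ form a ball of dimension $s-1$ in the period domain. The corresponding K3 surfaces are projective, since $T^\perp$ contains a class of positive square.

No nonzero vector of $W$ is orthogonal to all of $W_\zeta$. Moreover, a non-scalar $K$-linear endomorphism of $W$ remains non-scalar on $W_\zeta\cong W\otimes_K\bC$. Hence, outside a countable union of proper linear subspaces, $\omega$ is not orthogonal to any nonzero vector of $W$ and is not an eigenvector of any non-scalar $K$-linear endomorphism. Let $X$ be the K3 surface with such a period.

The first condition gives $T(X)=T$, so $\rho(X)=22-2s$. Multiplication by $\zeta$ is a Hodge automorphism of $W$ of order $3$, so $X$ is covered by $H_3$ by Theorem~\ref{thm:main_covered}. The field $E$ contains $K$, and thus consists of $K$-linear maps that have $\omega$ as an eigenvector. The second condition gives $E=K$. The remaining assertions now follow from Lemma~\ref{lemma:noIsotrivial}.
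\end{proof}

\end{document}
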